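\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}

\title[Thin singularities of CR functions and Morera's theorem]
{Thin singularities of integrable CR functions\\ and Morera's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\epsilon}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\oL}{\overline L}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Merker and Porten: a closed set $E$
of zero $(\dim M-2)$-dimensional Hausdorff measure in an embedded
CR-manifold $M$ is removable for locally integrable CR-functions, provided
almost every CR-orbit remains a single orbit when $E$ is deleted. No
holomorphic extension over $E$ is constructed. We show that the function has
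integral zero along almost every small Bishop disc, and let the radius tend
to zero.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a real submanifold of dimension $d$ in a complex manifold, and
let $T^c_pM$ be the largest complex subspace of $T_pM$. One speaks of an
embedded CR-manifold when $m=\dim_\C T^c_pM$, the CR-dimension, is constant.
A locally integrable function $f$ on $M$ is CR if $\oL f=0$ in the sense of
distributions for all tangent vector fields $\oL$ of type $(0,1)$. A closed
set $E\subset M$ is $L^{\rm p}_{loc}$-removable if every
$f\in L^{\rm p}_{loc}(M)$ which is CR on $M\setminus E$ is CR on $M$.

For ${\rm p}>1$, the theory of Harvey and Polking [HAPO] gives sufficient
conditions in terms of the Hausdorff measures $H^\kappa(E)$, valid for all
first order operators. The function $1/z$ on $\C$ shows that nothing of this
generality can hold for ${\rm p}=1$, so several complex variables must come
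into play. We refer to [CS] for removability on hypersurfaces, and to [DS]
and [MP1] for the first metrical results in higher codimension.

The CR-orbit of a point consists of the endpoints of all piecewise smooth
curves which start there and are tangent to $T^cM$. By Sussmann's theorem
[SU], orbits are immersed submanifolds. A manifold with only one orbit is
globally minimal. ``Almost every orbit'' means every orbit outside a family
whose union has measure zero in $M$.

Our purpose is a simple proof of the main result of [MP2].

\begin{thm}[Merker--Porten]\label{main}
Let $M$ be an embedded $C^3$ CR-manifold of dimension $d\ge3$ and
CR-dimension $m\ge1$, and let $E\subset M$ be closed with $H^{d-2}(E)=0$.
Suppose that $\cO\setminus E$ is globally minimal for almost every CR-orbit
$\cO$. Then $E$ is $L^{\rm p}_{loc}$-removable for $1\le{\rm p}\le\infty$.
\end{thm}

The two proofs known to us first extend $f$ holomorphically to a wedge over a
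point of $E$, and then recover $f$ as a boundary value. In [MP2], the wedge
is swept out by normal deformations of analytic discs. The discs which meet
$E$ leave a singular set in it. This set is removed by a theorem on
integrable holomorphic functions in foliated domains, proved by a method of
Henkin and Tumanov, and Carleson's embedding theorem leads back to $M$. In
[MP3], the stronger property of wedge removability is obtained from disc
deformations of Tumanov and Globevnik, and Hardy space estimates then yield
$L^1$-removability; see also the survey [MP4]. Both proofs argue by
contradiction with a minimal non-removable subset of $E$.

Our proof is direct and uses one family of undeformed discs for each CR
direction. The boundaries of the concentric Bishop discs around a point $p$
fill a real surface $a\mapsto\Phi(p,a)$, which misses $E$ for almost every
$p$. For such $p$, the continuity principle shows that $f$ has integral zero
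over each of the boundaries. These surfaces, and this use of the continuity
principle, are taken from [MP2, \S3, Step three]. What we add is that one can
stop there, because the CR equations are the limit of these integral
conditions as the discs shrink. This is the content of the following
statement of real analysis.

\begin{thm}\label{morera}
Let $\Omega\subset\R^d$ be a ball and let
$\Phi:\Omega\times\{a\in\C:|a|<\rho\}\to\R^d$ be a $C^1$ map with
\begin{equation}\label{phi}
 \Phi(p,0)=p,\qquad |D_p\Phi(p,a)-I|\le C|a|\le 1/2 .
\end{equation}
Assume that the complex vector field
$\oL=\frac{\partial\Phi}{\partial\bar a}(\cdot,0)$ is of class $C^1$. If
$f\in L^1(\R^d)$ satisfies, for each $r\in(0,\rho)$,
\begin{equation}\label{mor}
 \int_{|a|=r}f(\Phi(p,a))\,da=0\qquad\text{for almost every }p\in\Omega,
\end{equation}
then $\oL f=0$ in $\Omega$.
\end{thm}

Morera's theorem for shrinking circles in the plane is classical (see [GX]
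for a recent pointwise version), and there are much deeper Morera theorems
for CR-functions along attached discs [GS], [AG]. The proof of
Theorem~\ref{morera} is modelled on that of Friedrichs' lemma [FR]. We are
not aware of an earlier application of such a statement to
Theorem~\ref{main}.

In section 2 we pass to a single orbit. In section 3 we verify \eqref{mor},
and in section 4 we prove Theorem~\ref{morera}. Apart from the basic
structure of orbits, the only result of CR theory that we quote is the wedge
extension theorem for globally minimal manifolds (Theorem~\ref{wedge}). It
involves no singular set, and it is also the starting point of [MP2] and
[MP3].

\section{Reduction to a single orbit}

This reduction follows the plan of [MP2, \S2]. Lemma~\ref{slice} is the local
form of a theorem of J\"oricke and Porten, and its cut-off argument comes from
[MP1, Theorem 1.1]. We include the proofs, which are short. Since
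$L^{\rm p}_{loc}\subset L^1_{loc}$, we take ${\rm p}=1$ and fix a Borel
function $f\in L^1_{loc}(M)$ which is CR off $E$.

We need two standard facts ([SU], [MP1, \S1]). First, the orbits are
injectively immersed CR-submanifolds with the same complex tangent spaces as
$M$. By results of Tumanov, they are of class $C^{2,\alpha}$ for every
$\alpha<1$. Second, let $M_k$ be the union of the $k$-dimensional orbits. Each
point of $M_k$ lies in a relatively compact {\it box}, that is, a $C^2$ chart
\[
 (s,s')\in S\times S'\subset\R^k\times\R^{d-k}\qquad(S,S'\text{ open cubes})
\]
in which every plaque $S\times\{s'\}$ is contained in one orbit, and is open
in that orbit if the latter has dimension $k$. It follows that
$M_{>k}=\bigcup_{l>k}M_l$ is open, that the box meets $M_k$ in a set
$S\times Z$ with $Z$ closed in $S'$, and that the rest of the box lies in
$M_{>k}$.

\begin{lem}\label{slice}
Let $U$ be an open subset of such a box, and let $u\in L^1_{loc}(U)$ be CR on
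$U\cap M_{>k}$. Then $u$ is CR on $U$ if and only if its restriction to
$U\cap(S\times\{s'\})$ is CR for almost every $s'\in Z$.
\end{lem}

{\it Proof.} Write a tangent $(0,1)$-field as
$\oL=b\cdot\partial_s+b'\cdot\partial_{s'}$, with $C^1$ coefficients. It is
tangent to the orbits, so $b'=0$ on $S\times Z$, and
$|b'|\le C\operatorname{dist}(s',Z)$ on compact sets. Hence the Lipschitz
functions
$\chi_\eps=\min\{1,(\operatorname{dist}(s',Z)/\eps-1)^+\}$ satisfy
$\oL\chi_\eps\to0$ boundedly almost everywhere. For $\phi\in C^1_c(U)$, the
support of $\chi_\eps\phi$ lies in $M_{>k}$, so
\[
 \int_{U\cap M_{>k}}u\,\oL^t\phi=\lim_{\eps\to0}\int u\,\oL^t(\chi_\eps\phi)=0 ,
\]
where $\oL^t$ is the transpose. On $S\times Z$ the function $b'\phi$
vanishes, and therefore so does its gradient almost everywhere. This leaves
\[
 \int_U u\,\oL^t\phi=-\int_Z\Big(\int_S u\operatorname{div}_s(b\phi)\,ds\Big)ds' .
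\]
The ``if'' part follows. For the converse, replace $\phi$ by
$\psi(s')\phi$ with arbitrary smooth $\psi$ to see that the inner integral
vanishes for almost every $s'\in Z$. Then let $\phi$ run through a countable
dense family. \qed

\begin{lem}\label{orbit}
For almost every orbit $\cO$, the function $f|_\cO$ is locally integrable on
$\cO$, it is CR on $\cO\setminus E$, and $H^{\dim\cO-2}(E\cap\cO)=0$.
\end{lem}

{\it Proof.} Cover each $M_k$ by countably many boxes. In each box, the three
assertions hold on the plaque over almost every $s'\in Z$. This follows,
respectively, from Fubini's theorem, from Lemma~\ref{slice} applied off $E$,
and from Eilenberg's inequality [FE, 2.10.25]
\[
 \int^*H^{k-2}\big(E\cap(S\times\{s'\})\big)\,ds'\le C\,H^{d-2}(E\cap(S\times S'))=0 .
\]
So the exceptional plaques of all the boxes form a null set
$\mathcal N\subset M$. An orbit for which the lemma fails contains such a
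plaque as an open subset.

Choose countably many compactly supported $C^2$ sections of $T^cM$ which span
it at every point. Their flows at rational times generate a countable group
$\mathcal G$ of diffeomorphisms of $M$. Any two points of an orbit are joined
by a composition of these flows at real times, so the images of a point under
$\mathcal G$ are dense in its orbit for the manifold topology. Hence every
exceptional orbit lies in the null set
$\bigcup_{g\in\mathcal G}g^{-1}(\mathcal N)$. \qed

\smallskip
By Lemma~\ref{orbit}, Theorem~\ref{one} below applies to almost every orbit
and shows that $f$ is CR on it. Lemma~\ref{slice} and descending induction on
$k$ then show that $f$ is CR on every $M_{>k}$, hence on $M$.

\section{Reduction to a Morera condition}

It remains to establish the following statement.

\begin{thm}\label{one}
Let $M$ be a locally embeddable CR-manifold of class $C^{2,\alpha}$,
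$0<\alpha<1$, of dimension $d$ and CR-dimension $m\ge1$. If $E\subset M$ is
closed, $H^{d-2}(E)=0$ and $M\setminus E$ is globally minimal, then $E$ is
$L^1_{loc}$-removable.
\end{thm}

{\it Proof.} For $d=2$ the set $E$ is empty, so let $d\ge3$. Let
$f\in L^1_{loc}(M)$ be CR off $E$. We show that $f$ is CR near an arbitrary
point of $M$.

\smallskip
{\it Step one: the wedge over $M\setminus E$.}
Put $n=d-2m$ and $N=m+n$. Embed a neighborhood $M_0$ of the point in $\C^N$
as a generic graph
\[
 x=h(w,y),\qquad (w,x+iy)\in\C^m\times\C^n,\qquad h(0)=0,\quad dh(0)=0 .
\]
We use $q=(w,y)\in\R^d$ as coordinates on $M_0$. We take $M_0$ to be a small
ball, on which $f$ is integrable and $h$ has bounded $C^2$ norm. Set
\[
 [q,t]=(w,\,h(q)+t+iy),\qquad t\in\R^n .
\]
The map $(q,t)\mapsto[q,t]$ is bi-Lipschitz and preserves volume.

The theorem we quote is due to J\"oricke [JO] and Merker [ME], following
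Tr\'epreau [TR] and Tumanov [TU]. For locally embeddable manifolds and
integrable functions, see [MP1, Introduction and \S1]; see also
[MP4, Part V].

\begin{thm}\label{wedge}
Let $f$ be a locally integrable CR-function on a globally minimal, locally
embeddable $C^{2,\alpha}$ CR-manifold, and let $G$ be an open part of this
manifold, embedded as a generic graph. Then $f|_G$ is the $L^1$ boundary
value of a function $F$ holomorphic in a wedge $\cW$ attached to $G$.

That is, $\cW\subset\C^N$ is open, and there is a continuous map
$\nu:G\to\R^n$ with the following property. For each $q_0\in G$ there are a
neighborhood $U\subset G$, an open cone $\Gamma\ni\nu(q_0)$ and $\delta>0$
such that $[q,t]\in\cW$ for $q\in U$, $t\in\Gamma$, $|t|<\delta$, and
\[
 F([\,\cdot\,,t])\to f\quad\text{in }L^1(U)\qquad\text{as }t\to0,\ t\in\Gamma .
\]
\end{thm}

We apply this to $M\setminus E$, with $G=M_0\setminus E$. The condition on
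$\nu$ is open, so we may take $\nu$ smooth. (If $n=0$, read $\cW=G$ and
$F=f$; the variables $x,y,t$ are then absent from what follows.)

\smallskip
{\it Step two: concentric discs.}
An analytic disc is a continuous map $\overline\Delta\to\C^N$ which is
holomorphic in the unit disc $\Delta$. We identify it with its boundary
values. Let $\|\cdot\|$ be the norm of the Sobolev space
$W^{1,2}(\partial\Delta)$, an algebra of continuous functions, and let $T$ be
the Hilbert transform with mean value zero. It is bounded on $W^{1,2}$, kills
constants and commutes with rotations, and $u+iTu$ extends holomorphically to
$\Delta$.

Fix $j\in\{1,\dots,m\}$ and let $e$ be the $j$-th unit vector of $\C^m$. For
$p\in\R^d=\C^m\times\R^n$ and $a\in\C$, consider Bishop's equation [BI] for a
loop $P:\partial\Delta\to M_0$,
\begin{equation}\label{bishop}
 P=p+\big(a\zeta e,\ T[h(P)]\big).
\end{equation}
Since $h$ is $C^2$, the map $P\mapsto h(P)$ is $C^1$ on $W^{1,2}$. Its
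derivative is multiplication by $dh(P)$, which vanishes at $P=0$. The
implicit function theorem gives a unique small solution $P_{p,a}$ for $p$ in
a ball $\Omega$ around $0$ and $|a|<\rho$. It is of class $C^1$ in $(p,a)$,
and $P_{p,0}=p$. After decreasing $\Omega$ and $\rho$, we have
$\|P_{p,a}-p\|\le C|a|$, and multiplication by $dh(P_{p,a})$, preceded or
followed by $T$, has norm at most $1/2$.

Put $\Phi(p,a)=P_{p,a}(1)$. Uniqueness and rotation invariance give
$P_{p,a}(\zeta)=\Phi(p,a\zeta)$. By \eqref{bishop},
\[
 A_{p,a}(\zeta)=[\Phi(p,a\zeta),0],\qquad\zeta\in\partial\Delta,
\]
is an analytic disc.

Let us check \eqref{phi}. Let $\dot P$ be the derivative of $P=P_{p,a}$ with
respect to $p$ in a unit direction $v$. Differentiating \eqref{bishop} and
using $T[dh(p)v]=0$, we get
\[
 \dot P-v=\big(0,\ T[dh(P)(\dot P-v)]+T[(dh(P)-dh(p))v]\big).
\]
Hence $\|\dot P-v\|\le C\|P-p\|\le C'|a|$, and \eqref{phi} holds for small
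$\rho$.

Next let $\oL=\frac{\partial\Phi}{\partial\bar a}(\cdot,0)$. The derivative
of $A_{p,r}$ at $r=0$ is again an analytic disc, so its coefficient of
$\bar\zeta$ vanishes. This says that $\oL$ annihilates the holomorphic
coordinates $w$ and $x+iy$. As $\oL\bar w=e$, we conclude that $\oL$ is the
standard $(0,1)$-field
\[
 \oL_j=\partial_{\bar w_j}-\big((iI+h_y)^{-1}h_{\bar w_j}\big)\cdot\partial_y ,
\]
which is of class $C^1$. The fields $\oL_1,\dots,\oL_m$ span $T^{0,1}M_0$. By
Theorem~\ref{morera}, applied to $f|_{M_0}$ extended by zero, it therefore
suffices to prove \eqref{mor}.

\smallskip
{\it Step three: avoiding $E$.}
Cover $E\cap M_0$ by balls of radii $\delta_i$ with $\sum\delta_i^{d-2}$
small. The product of the $i$-th ball with a unit square is covered by
$O(\delta_i^{-2})$ balls of radius $\delta_i$. Hence
$H^d((E\cap M_0)\times\C)=0$. By \eqref{phi}, the map
$(p,a)\mapsto(\Phi(p,a),a)$ is a $C^1$ diffeomorphism onto an open set, so
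$H^d(\Phi^{-1}(E))=0$. The projection of $\Phi^{-1}(E)$ to $\Omega$ is thus a
null set.

Fix $r\in(0,\rho)$. We have shown that the open set
\[
 \Omega_r=\{p\in\Omega:\ \Phi(p,a)\notin E\text{ for all }|a|\le r\}
\]
has full measure in $\Omega$. So it is enough to prove \eqref{mor} for almost
every $p$ in a given compact set $Q\subset\Omega_r$. Put
$K=\Phi(Q\times\{|a|\le r\})$, a compact subset of $G$.

\smallskip
{\it Step four: the continuity principle.}
We push the discs into $\cW$. For $p\in Q$, $|a|\le r$ and $P=P_{p,a}$, solve
the linear equation
\[
 V-h_y(P)\,TV=\nu(P)
\]
in $W^{1,2}(\partial\Delta,\R^n)$ by a Neumann series. The solution depends
continuously on $(p,a)$ and is constant for $a=0$. The same is then true of
the analytic discs
\[
 B^\eps_{p,a}=A_{p,a}+\eps\,(0,V+iTV),\qquad\eps>0 .
\]
For $\zeta\in\partial\Delta$ and $q=\Phi(p,a\zeta)$, Taylor's formula gives,
uniformly in $p,a,\zeta$,
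\[
 B^\eps_{p,a}(\zeta)=\big[\,q+O(\eps),\ \eps\nu(q)+O(\eps^2)\,\big].
\]

Cover $K$ by finitely many compact sets $K_i\subset U_i$ with
$\nu(K_i)\subset\Gamma_i$, where $U_i,\Gamma_i$ are as in
Theorem~\ref{wedge}. Since $\nu(K_i)$ is compact and $\Gamma_i$ is open,
there are constants $c,C>0$ with the following property. For small $\eps$ and
$q\in K_i$, the ball of radius $c\eps$ around $B^\eps_{p,a}(\zeta)$ is
contained in
\begin{equation}\label{ball}
 \{[q+s,t]:(s,t)\in R_i^\eps\}\subset\cW,\qquad
 R_i^\eps=\{(s,t)\in\R^d\times\Gamma_i:\ |s|+|t|<C\eps\}.
\end{equation}

We use the continuity principle in the following well-known form. In the
Banach space of analytic discs with the sup norm, the discs $B$ with
$B(\partial\Delta)\subset\cW$ form an open set, on which
\[
 B\longmapsto\int_{\partial\Delta}F(B(\zeta))\,d\zeta
\]
is holomorphic. By Cauchy's theorem this function vanishes near each constant
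disc. By the identity theorem, applied on complex lines, it vanishes on the
connected component of that disc. Now \eqref{ball} shows that
$a\mapsto B^\eps_{p,a}$, $0\le a\le r$, is a path in this open set, and it
starts at a constant disc. Therefore
\begin{equation}\label{zero}
 \int_{\partial\Delta}F(B^\eps_{p,r}(\zeta))\,d\zeta=0
 \qquad\text{for all $p\in Q$ and all small $\eps$.}
\end{equation}

\smallskip
{\it Step five: the limit $\eps\to0$.}
Let $q=\Phi(p,r\zeta)\in K_i$. The mean value property of $F-f(q)$ on the
ball of Step four gives
\[
 |F(B^\eps_{p,r}(\zeta))-f(q)|\le g_i^\eps(q):=
 C\eps^{-2N}\int_{R_i^\eps}|F([q+s,t])-f(q)|\,ds\,dt .
\]
The volume of $R_i^\eps$ is $O(\eps^{d+n})=O(\eps^{2N})$, so
\[
 \int_{K_i}g_i^\eps\,dq\le C\sup_{(s,t)\in R_i^\eps}
 \int_{K_i}|F([q+s,t])-f(q)|\,dq .
\]
The right side tends to $0$, by Theorem~\ref{wedge} and the continuity of
translations in $L^1$. For each $\zeta$, the map $p\mapsto\Phi(p,r\zeta)$ is
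injective with Jacobian at least $2^{-d}$. Together with \eqref{zero}, this
yields
\[
 \int_Q\Big|\int_{\partial\Delta}f(\Phi(p,r\zeta))\,d\zeta\Big|\,dp
 \le 2\pi\cdot2^d\sum_i\int_{K_i}g_i^\eps\,dq\longrightarrow0 .
\]
The left side does not depend on $\eps$, so it is zero. This is \eqref{mor}.
\qed

\section{Morera's theorem in $L^1$}

Only Theorem~\ref{morera} is left to prove. We first comment on its role.

\begin{rem}\rm
Condition \eqref{mor} is required on circles whose radius does not depend on
the distance from $p$ to $E$, and this is why it carries information across
$E$. For $f(z)=1/z$ on $\C$ and $\Phi(p,a)=p+a$, it fails exactly for the
points $|p|<r$, whose surfaces pass through the pole. The hypothesis
$H^{d-2}(E)=0$ makes the corresponding set of points negligible. Since we
never extend $f$ holomorphically over $E$, our argument does not reprove the
wedge removability of [MP3] or the theorem on foliated domains of [MP2].
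\end{rem}

{\it Proof of Theorem \ref{morera}.} Fix $\phi\in C^1_c(\Omega)$ and define,
for $u\in L^1(\R^d)$,
\[
 \ell_r(u)=\frac1{2\pi i\,r^2}\int_{|a|=r}
 \Big(\int_\Omega\phi(p)\,u(\Phi(p,a))\,dp\Big)da .
\]

We first show that the functionals $\ell_r$ are uniformly bounded for small
$r$. By \eqref{phi}, $\Phi_a=\Phi(\cdot,a)$ is a diffeomorphism of $\Omega$
onto an open set, with $\Phi_a(p)=p+O(|a|)$ and $\det D\Phi_a=1+O(|a|)$. Its
image contains the support of $\phi$ when $a$ is small. The inner integral
equals $\int u\,\phi_a$, where
\[
 \phi_a=(\phi/\det D\Phi_a)\circ\Phi_a^{-1}
\]
is extended by zero, and $\sup|\phi_a-\phi|\le C|a|$. Since
$\int_{|a|=r}da=0$, we may replace $\phi_a$ by $\phi_a-\phi$. This gives
$|\ell_r(u)|\le C\|u\|_{L^1}$, with $C$ independent of $r$.

Next let $u\in C^1_c(\R^d)$, and let $L$ be the conjugate of $\oL$. Uniformly
on the support of $\phi$,
\[
 u(\Phi(p,a))=u(p)+a\,Lu(p)+\bar a\,\oL u(p)+o(|a|).
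\]
On the circle $|a|=r$ we have $\int da=\int a\,da=0$ and
$\int\bar a\,da=2\pi i\,r^2$. Hence
\[
 \lim_{r\to0}\ell_r(u)=\int\phi\,\oL u=\int u\,\oL^t\phi .
\]
As $\oL^t\phi$ is bounded and the $\ell_r$ are uniformly bounded, the relation
$\lim\ell_r(u)=\int u\,\oL^t\phi$ extends by density to all $u\in L^1(\R^d)$.
Finally $\ell_r(f)=0$, by \eqref{mor} and Fubini's theorem. Thus
$\int f\,\oL^t\phi=0$. This proves Theorem~\ref{morera}, and with it
Theorem~\ref{main}. \qed

\end{document}
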